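# A constant recourse suffices: a short proof of the El Housni–Goyal theorem on affine policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Housni and Goyal proved that affine policies approximate a two-stage robust covering problem within a factor of about $b/\mu$ when the recourse matrix has independent columns, entries in $[0,b]$, and expected row averages at least $\mu$. We prove their theorem, with the same constant and probability, from one chain of inequalities and Hoeffding's bound. The proof uses no duality and no property of the uncertainty set, and the policy it constructs is constant. We also give short proofs of their other two theorems, and we show that their upper bounds are sharp.

## 1. Introduction

### The problem

Write $e$ for the all-ones vector and $e_i$ for the unit vectors. Vector inequalities are coordinatewise, and logarithms are natural.

The data are matrices $A,B\in\mathbb R^{m\times n}$, a first-stage cost $c\ge0$, a second-stage cost $\bar d\,e$ with $\bar d>0$ (the normalization of [1]), and a nonempty uncertainty set $\mathcal U\subseteq\mathbb R^m$. A *solution* is a vector $x\in\mathbb R^n_+$ and a map $y:\mathcal U\to\mathbb R^n_+$ such that

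$$Ax+By(h)\ge h\qquad\text{for all }h\in\mathcal U .$$

Its cost is $c^Tx+\bar d\,\sup_{h\in\mathcal U}e^Ty(h)$. Let $z_{\rm AR}$, $z_{\rm Aff}$ and $z_{\rm St}$ be the infimum of the cost over arbitrary, affine and constant ("static") maps $y$, respectively. Constant maps are affine, so

$$z_{\rm AR}\le z_{\rm Aff}\le z_{\rm St}.$$

**Theorem 1.** *Let the columns of $B$ be independent random vectors in $[0,b]^m$. Suppose that*

$$\mu=\min_i\frac1n\sum_{j}\mathbb E B_{ij}>0\qquad\text{and}\qquad \epsilon=\frac b\mu\sqrt{\frac{\log m}{n}}<1 .$$

*Then with probability at least $1-1/m$, simultaneously for all $A$, $c$, $\bar d$ and $\mathcal U$,*

$$z_{\rm AR}\le z_{\rm Aff}\le z_{\rm St}\le\frac{b}{\mu(1-\epsilon)}\,z_{\rm AR}.$$

With $z_{\rm St}$ omitted, and with $\mathcal U\subseteq\mathbb R^m_+$ compact and convex, this is the main theorem of El Housni and Goyal [1, Theorem 2.1]. The condition $\epsilon<1$ makes their "$n$ and $m$ sufficiently large" explicit. Without it, the stated factor is undefined or negative.

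### Previous work

Affine policies for this problem go back to Ben-Tal et al. [2]. Bertsimas and Goyal [3] proved the worst-case bound $z_{\rm Aff}=O(\sqrt m)\,z_{\rm AR}$ for nonnegative data. Better bounds are known under assumptions on $\mathcal U$, both for static policies [4] and for affine policies [5, 6].

The simplest proof I know of the affine bound in Theorem 1 is the original one [1]. It has five steps.

1. For polyhedral $\mathcal U$, dualize twice. This gives a new two-stage problem with uncertainty set $\mathcal W=\{w\ge0:B^Tw\le\bar d e\}$.
2. Apply the theorem of Bertsimas and de Ruiter [7] that this transformation also preserves the optimal affine value.
3. Show, following [3], that affine policies are optimal over a simplex. Deduce a bound for sets lying between two homothetic simplices.
4. Use Hoeffding's inequality on the row averages of $B$ to place $\mathcal W$ between two such simplices.
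5. Pass to general convex $\mathcal U$ by polyhedral approximation.

The closest later work is by Leclère [8], who characterizes when affine policies are exact. He also shows [8, §A.5] that for $B\ge0$, static policies are exact when $\mathcal W$ is a simplex. Combining that fact with duality and step 4 would give another route to a static bound.

### What is new

The main contribution is the direct proof in Section 2. It keeps the Hoeffding estimate of [1] and replaces everything else by inequality (1) below. That inequality is the primal counterpart of their two simplex inclusions, and it exhibits the policy directly.

The remaining sections are not needed for Theorem 1.

- Section 3 derives the sub-Gaussian bound [1, Theorem 2.2] from the same inequality.
- Section 4 shows that both upper bounds are asymptotically sharp for affine policies, the second up to a constant factor. Tightness was left undecided in [1]. It also shows that the ratio tends to $1$ on the family of instances tested there. To my knowledge these results are new.
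- Section 5 gives a short proof of the $\Omega(\sqrt m)$ lower bound [1, Theorem 3.1].

No result of [1]–[8] is used in any proof.

## 2. Proof of the main theorem

One unit of recourse supplies at most $b$ to any row, however it is allocated. Spread evenly over the columns, it supplies each row with that row's average. So adapting to the scenario can gain at most the ratio of these two numbers.

**Lemma 2.** *If every entry of $B$ is at most $b$ and every row average is at least $\rho>0$, then $z_{\rm St}\le(b/\rho)\,z_{\rm AR}$.*

*Proof.* Take any solution $(x,y)$ of finite cost. Put $T=\sup_h e^Ty(h)$ and $\bar y=\dfrac{bT}{\rho n}\,e$. For every $h\in\mathcal U$,

$$h-Ax\ \le\ By(h)\ \le\ bT\,e\ \le\ B\bar y. \tag{1}$$

So $(x,\bar y)$ is a static solution. Since $b\ge\rho$, its cost $c^Tx+(b/\rho)\bar dT$ is at most $b/\rho$ times the cost of $(x,y)$. ∎

We use Hoeffding's inequality [9]: the average of $n$ independent variables with values in an interval of length $\ell$ falls below its mean by $\tau\ge0$ or more with probability at most $\exp(-2n\tau^2/\ell^2)$.

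*Proof of Theorem 1.* The entries of each row are independent. Hence a given row average is less than $\mu(1-\epsilon)$ with probability at most $\exp(-2n\mu^2\epsilon^2/b^2)=m^{-2}$. By a union bound over the $m$ rows, Lemma 2 applies with $\rho=\mu(1-\epsilon)$ with probability at least $1-1/m$. ∎

**Remarks.**

1. The proof never changes $x$. It therefore allows any further constraints on $x$, including integrality.
2. Lemma 2 allows negative entries in $A$ and $B$. If the entries of $B$ lie in $[a,b]$, Theorem 1 holds with $\epsilon=\frac{b-a}{\mu}\sqrt{(\log m)/n}$.
3. For bounded $\mathcal U$, the best static solution is given by the linear program $\min\{c^Tx+\bar d\,e^Ty: Ax+By\ge\bar h,\ x,y\ge0\}$, where $\bar h_i=\sup_{h\in\mathcal U}h_i$.

## 3. Sub-Gaussian entries

**Theorem 3.** *Fix $C\ge1$ and $v,\mu>0$. There is a constant $K=K(C,v,\mu)$ with the following property. Let $m\ge2$ and $n\ge K\log m$. Let $B\ge0$ have independent columns, with*

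$$\mathbb P(B_{ij}\ge t)\le C\exp(-vt^2)\quad\text{for all }i,j\text{ and }t>0,\qquad \frac1n\sum_j\mathbb EB_{ij}\ge\mu\quad\text{for all }i.$$

*Then with probability at least $1-1/m$,*

$$z_{\rm Aff}\le z_{\rm St}\le\frac2\mu\sqrt{\frac{\log(2Cm^2n)}{v}}\;z_{\rm AR}=O\big(\sqrt{\log m+\log n}\big)\,z_{\rm AR}.$$

*Proof.* Put $b=\sqrt{\log(2Cm^2n)/v}$. Some entry exceeds $b$ with probability at most $mnC\exp(-vb^2)=1/(2m)$.

Choose $L>0$ with $\int_L^\infty C\exp(-vt^2)\,dt\le\mu/4$, and put $K=24L^2/\mu^2$. In each row, the truncated entries $\min(B_{ij},L)$ have expected average at least $3\mu/4$. Apply Hoeffding's inequality to them. The probability that some row of $B$ has average below $\mu/2$ is then at most

$$m\exp\big(-n\mu^2/(8L^2)\big)\le m^{-2}\le 1/(2m).$$

Outside these two events, Lemma 2 applies with $\rho=\mu/2$. ∎

The statement in [1] assumes that the distribution parameters do not depend on the dimensions and that $m$ and $n$ are sufficiently large. Our conditions on $\mu$ and $n$ spell out what its proof uses. Section 4 ends with examples showing that neither can be dropped.

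## 4. The bounds are sharp

Since a constant policy achieves these bounds, one might expect the best affine policy to have a better guarantee. It does not. In Sections 4 and 5 we take $A=0$ and $\bar d=1$, so we may take $x=0$. Put $s=1/\sqrt m$ and

$$\mathcal U^*=\operatorname{conv}\big(\{e_1,\dots,e_m\}\cup[0,s]^m\big).$$

The idea of combining unit vectors with scenarios of height $1/\sqrt m$ comes from the worst-case examples in [3] and [1].

**Lemma 4.** *Let $B$ have entries in $[0,b]$. Let $\rho$ be its smallest row average, $\nu$ its largest column average, and $t=\min_i\max_jB_{ij}$. If $0<t\le\rho\sqrt m$, then on $\mathcal U^*$,*

$$z_{\rm AR}\le\frac1t\qquad\text{and}\qquad z_{\rm Aff}\ge\frac1{\nu+b/\sqrt m}.$$

*Proof.* The scenario $e_i$ is covered by $e_j/t$, where $j$ is chosen with $B_{ij}\ge t$. Every point of the cube is covered by $e/(nt)$, because $\rho/t\ge s$. Convex combinations of these vectors cover all of $\mathcal U^*$ at cost $1/t$.

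Now let $y(h)=Ph+q$ be feasible with cost $Z$. Then $q=y(0)\ge0$ and $e^Tq\le Z$. For each $j$, let $h^j$ be the point of the cube whose $i$th coordinate is $s$ if $P_{ji}<0$ and $0$ otherwise. Writing $P_{ji}^+=\max(P_{ji},0)$, we have

$$s\sum_iP_{ji}^+=y_j(se)-y_j(h^j)\le y_j(se).$$

Summing over $j$ gives $\sum_{i,j}P_{ji}^+\le\sqrt m\,Z$. Next take the $i$th constraint in scenario $e_i$ and sum over $i$:

$$m\le\sum_{i,j}B_{ij}q_j+\sum_{i,j}B_{ij}P_{ji}\le m\nu Z+b\sqrt m\,Z. \qquad ∎$$

**Theorem 5.** *Let $n=m\to\infty$, and let the entries of $B$ be i.i.d. from a fixed law with mean $\mu$.*

*(a) Suppose the law is supported in $[0,b]$ and $b>0$ is the largest point of its support. Then on $\mathcal U^*$, $z_{\rm Aff}/z_{\rm AR}\to b/\mu$ in probability.*

*(b) Suppose the law is that of $|G|$, with $G$ standard normal. Then on $\mathcal U^*$, $z_{\rm Aff}/z_{\rm AR}\ge\sqrt{\log m}$ with probability tending to $1$.*

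*(c) In either case, on the budget set $\{h\in[0,1]^m:e^Th\le\sqrt m\}$, $z_{\rm St}/z_{\rm AR}\to1$ in probability.*

*Proof.* These laws have finite moment generating functions. So Chernoff's bound [10] gives, for each $\delta>0$, a $\gamma>0$ such that an average of $k$ entries differs from $\mu$ by more than $\delta$ with probability at most $2\exp(-\gamma k)$. By a union bound, $\rho\to\mu$ and $\nu\to\mu$ in probability. Also, for every $\theta$,

$$\mathbb P(t<\theta)\le m\exp\big(-m\,\mathbb P(B_{11}\ge\theta)\big). \tag{2}$$

(a) Applying (2) to each fixed $\theta<b$ shows that $t\to b$ in probability. With probability tending to $1$, Lemmas 4 and 2 therefore give

$$\frac{t}{\nu+b/\sqrt m}\le\frac{z_{\rm Aff}}{z_{\rm AR}}\le\frac b\rho .$$

Both bounds tend to $b/\mu$.

(b) For $\theta=\sqrt{\log m}$ we have $\mathbb P(|G|\ge\theta)=m^{-1/2+o(1)}$, so the right side of (2) tends to $0$. Some entry exceeds $b:=3\sqrt{\log m}$ with probability at most $2m^2m^{-9/2}$. Finally, $\mu=\sqrt{2/\pi}<1$. Thus with probability tending to $1$,

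$$\sqrt{\log m}\le t\le b\le\rho\sqrt m\qquad\text{and}\qquad \nu+b/\sqrt m\le1.$$

Apply Lemma 4.

(c) The constant policy $e/(n\rho)$ covers $[0,1]^m$, so $z_{\rm St}\le1/\rho$. Let $k=\lfloor\sqrt m\rfloor$, and let $\nu'$ be the largest column average of the first $k$ rows. Since $m\exp(-\gamma k)\to0$, we have $\nu'\to\mu$ in probability. Summing the first $k$ constraints in the scenario $h=e_1+\dots+e_k$ gives $k\le k\nu' e^Ty(h)$. Hence $z_{\rm AR}\ge1/\nu'$, and $1\le z_{\rm St}/z_{\rm AR}\le\nu'/\rho\to1$. ∎

Part (c) covers the distributions and the uncertainty set used in the experiments of [1]. On that family, even constant policies are asymptotically optimal.

**The hypotheses of Theorem 3 are needed.** Suppose $n$ divides $m$ and $m\ge n^2$. Split the rows into $n$ equal blocks, and let column $j$ of a matrix $D$ be the indicator of block $j$. Then $b=t=1$ and $\rho=\nu=1/n$. For $B=D$, Lemma 4 gives $z_{\rm Aff}/z_{\rm AR}\ge n/2$ on $\mathcal U^*$.

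- Take $m=n^2$ and the deterministic matrix $B=D$. The ratio is at least $\sqrt m/2$, so a lower bound on the means is needed.
- Take $m=n2^n$ with $n\ge2$. Independently for each $j$, let column $j$ of $B$ be either $e$ or column $j$ of $D$, with equal probability. All means are at least $1/2$, and $B=D$ with probability $2^{-n}>1/m$. The ratio is then at least $n/2$, whereas $\sqrt{\log m+\log n}=O(\sqrt n)$. So a condition relating $n$ to $\log m$ is needed.

## 5. The worst-case distribution

The proof of the next result in [1] uses symmetrization, a case analysis and a comparison of dual sets. The argument below is direct.

**Theorem 6** ([1, Theorem 3.1], with explicit constants). *Let $n=m\ge70$, $g_i=s(e-e_i)$, and*

$$\mathcal U=\operatorname{conv}\{0,e_1,\dots,e_m,g_1,\dots,g_m\}.$$

*Let $B_{ii}=1$ and $B_{ij}=s\,u_{ij}$ for $i\ne j$, where the $u_{ij}$ are independent and uniform on $[0,1]$. Then with probability at least $1-1/m$,*

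$$z_{\rm Aff}\ge\frac{\sqrt m}{16}\,z_{\rm AR}.$$

*Proof.* By Hoeffding's inequality, $\sum_{j\ne i}u_{ij}\ge(m-1)/4$ for all $i$, except with probability at most $m\exp(-(m-1)/8)\le1/m$. When this holds, every row sum of $B$ is at least $sm/4$, so $4e/m$ covers every $g_i$. Also $e_i$ covers $e_i$, and $0$ covers $0$. Taking convex combinations gives $z_{\rm AR}\le4$.

Let $y$ be a feasible affine policy of cost $Z$, viewed as an affine map on all of $\mathbb R^m$. Because $y$ is affine,

$$(m-1)\,y(se)=\sum_iy(g_i)-y(0),\qquad y(e_i)=y(0)+\sqrt m\,\big(y(se)-y(g_i)\big).$$

The first identity and $y(0)\ge0$ give $e^Ty(se)\le2Z$. The $i$th constraint in scenario $e_i$, followed by the second identity and $y(g_i)\ge0$, gives

$$1\le y_i(e_i)+sZ\le y_i(0)+\sqrt m\,y_i(se)+sZ .$$

Summing over $i$ yields $m\le Z+2\sqrt m\,Z+\sqrt m\,Z\le4\sqrt m\,Z$. Hence $z_{\rm Aff}\ge\sqrt m/4$. ∎
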